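\documentclass[reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}

\begin{document}

\title{Determination of the Nice Dimensions in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

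\begin{abstract}
In 1971 Mather found the pairs $(n,m)$ for which a generic map from an $n$-fold to an $m$-fold has its singularities in a fixed finite list. We solve the same problem over an algebraically closed field of characteristic $p>0$, for all $n$, $m$ and $p$. A pair is nice in characteristic $p$ if and only if it is nice in Mather's sense and $m<2(p-1)+2p\max(m-n,0)$. So Mather's range is unchanged for $p\geq 7$, it loses the single pair $(8,8)$ for $p=5$, and it is considerably smaller for $p=2,3$. We also find the pairs for which a general map is infinitesimally stable. They agree with Mather's only for $p\geq 11$. The two answers differ because of singularities which cannot be removed and have no moduli, but are not infinitesimally stable. We give normal forms for them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Preliminaries}

Whitney showed that a generic map between two surfaces has only folds and cusps, and Thom noticed that in high dimensions the singularities of generic maps have moduli. Mather \cite{M6} located the border between these two kinds of behaviour. For maps from an $n$-fold to an $m$-fold put $c=m-n$. Then stable maps are dense exactly when $m<M(c)$, where
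\begin{equation}\label{eq.M}
\begin{array}{c|ccccc}
c&\leq-3&-2&-1&0,1,2,3&\geq4\\ \hline
M(c)&7&6&8&7c+9&7c+8.
\end{array}
\end{equation}
These pairs $(n,m)$ are the \emph{nice dimensions}. In this range a general projection of a complex projective manifold is described locally by finitely many normal forms \cite{M7}. A recent account is \cite{Ru}.

In positive characteristic the subject has been approached from two sides. On the one side, the fibres of maps have been classified up to contact equivalence. This was done for simple hypersurface singularities by Greuel and Kr\"oning \cite{GK}, for algebras of length at most six by Poonen \cite{Po}, and for simple zero-dimensional complete intersections by Pham, Pfister and Greuel \cite{PPG}; see also the survey \cite{Gr}. On the other side there are results on the maps themselves. Roberts \cite{Ro} described the corank one points of general projections with $n\leq m$, with an exception when $p$ divides the local multiplicity. Braune \cite{Br} treated singularities of the first and second order and found that the critical locus of a general map can be singular in characteristic $2$. Kerner \cite{K1,K2} developed determinacy and unfoldings for left-right equivalence over any field, and extended Mather's theorem \cite{M4} that an infinitesimally stable germ is determined by its local algebra. As far as we know, the nice dimensions have not been determined for any $p>0$.

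Here we determine them for all $p$. Put
\begin{equation}\label{eq.N}
c^+=\max(c,0),\qquad N=p-1+p\,c^+.
\end{equation}
We show that $(n,m)$ is nice if and only if $m<\min(M(c),2N)$. Apart from one exception for $p=2$, general maps are infinitesimally stable if and only if $m<\min(M(c),N)$ (Theorem \ref{thm.main}). Mather's argument rests on Thom's transversality theorem and on the fact that an open orbit is infinitesimally open, and neither holds in characteristic $p$. Our proof uses instead
\begin{itemize}
\item a dimension count, which decides which singularities occur in a general map (Proposition \ref{prop.general}),
\item a formula for the codimension of the unstable germs inside a contact class (Proposition \ref{prop.Cj}),
\item normal forms with dense orbit for the unstable germs that cannot be avoided (Theorem \ref{thm.exc}),
\item a classification of contact classes of small codimension (Sections \ref{sec.5} and \ref{sec.23}),
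\item moduli which exist only in characteristic $p$ (Lemma \ref{lem.wild}).
\end{itemize}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$ and $n,m\geq1$. We write $\mO_n=K[[x_1,\dots,x_n]]$, and $\fm$ denotes the maximal ideal of the local ring in question.

\begin{defn}
A \emph{germ} is an element $f\in\fm\mO_n^m$. We only consider \emph{critical} germs, that is, we assume that $df(0)$ has rank $<m$. An \emph{$r$-germ}, or \emph{multigerm}, is a tuple $f=(f^1,\dots,f^r)$ of germs, called its branches.

The \emph{left-right group} $\mA=\Aut(\mO_n)^r\times\Aut(\mO_m)$ acts on $r$-germs by coordinate changes in the $r$ sources and in the common target. The \emph{contact group} $\mK=(GL_m(\mO_n)\rtimes\Aut(\mO_n))^r$ acts on each branch separately. Its orbits are the \emph{contact classes}. Two germs are in the same contact class if and only if their algebras $\mO_n/(f)$ are isomorphic.
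\end{defn}

\begin{defn}
Let $f$ be an $r$-germ and $\Theta=(\mO_n^m)^r$. Let $T\mA_ef\subset\Theta$ be the space of all $df(\xi)+\eta\circ f$, where $\xi\in(\mO_n^n)^r$ and $\eta\in\mO_m^m$ are vector fields on the sources and on the target. Requiring $\xi$ and $\eta$ to vanish at the origins defines $T\mA f$. Put
$$T\mK f=df(\fm\mO_n^n)^r+(f)\Theta,\qquad T^1(f)=\Theta/\big(df(\mO_n^n)^r+(f)\Theta\big),\qquad\tau(f)=\dim_KT^1(f),$$
where $df$ and $(f)$ act branch by branch. The constant vector fields $\eta$ give a linear map
$$\rho_f:K^m\longrightarrow T^1(f).$$
We call $f$ \emph{infinitesimally stable} if $T\mA_ef=\Theta$, and \emph{unstable} otherwise.
\end{defn}

If $\tau(f)<\infty$, the cokernel of $df$ is a finite $\mO_m$-module. Hence, by Nakayama's lemma, $f$ is infinitesimally stable if and only if $\rho_f$ is surjective.

Let $X$ be a smooth irreducible projective variety of dimension $n$ with an ample line bundle $L$, and let $P_d=H^0(X,L^d)^{m+1}$. An element $F\in P_d$ defines a morphism to $\mathbb P^m$ on the complement of its zero set. For large $d$, a general $F$ is a general linear projection of $X$, embedded by $L^d$. For $y\in\mathbb P^m$ let $S_y$ be the set of critical points in $F^{-1}(y)$.

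\begin{defn}[Nice dimensions]\label{def.nice}
The pair $(n,m)$ is \emph{nice} if there is a finite list of multigerms with the following property. For every large $d$ and all $F$ in a dense open subset of $P_d$, the sets $S_y$ are finite, and the multigerm of $F$ at each non-empty $S_y$ is $\mA$-equivalent to a member of the list.

The pair is \emph{infinitesimally nice} if, for large $d$ and general $F$, the sets $S_y$ are finite and all these multigerms are infinitesimally stable.
\end{defn}

It will turn out that neither notion depends on $X$ or $L$.

\section{Orbits and General Maps}

Let $J^l$ be the space of $l$-jets of $r$-germs. A set $W$ of $r$-germs is called \emph{constructible} if it is the preimage of a constructible subset of some $J^l$. Codimension, density and irreducibility refer to this subset, and the codimension is taken in the space of all $r$-tuples of jets, critical or not. We put
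$$\kappa(W)=\codim W+rc.$$
This number is additive for products. The set of all critical germs has $\kappa=\max(c,1)$, so $\kappa(W)\geq r$. The following proposition replaces the transversality theorem.

\begin{prop}\label{prop.general}
Let $W$ be a constructible $\mA$-invariant set of $r$-germs and let $d$ be large.
\begin{enumerate}
\item If $\kappa(W)>m$, a general $F\in P_d$ has no $r$-germ in $W$. If $\kappa(W)=m$, it has at most finitely many.
\item Let $W$ be irreducible and $\kappa(W)\leq m$. Then a general $F$ has an $r$-germ in $W$. For every dense open $U\subset P_d$, the members of $W$ which occur for some $F\in U$ are dense in $W$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $W$ is irreducible and locally closed in $J^l$. Let $I$ be the variety of tuples $(F,x_1,\dots,x_r)$, where the $x_\nu$ are distinct points of the domain of $F$ with the same image, at which the $r$-germ of $F$ is in $W$. For large $d$ the $l$-jets of a section of $L^d$ can be prescribed at any $2r$ points. Therefore $I$ is irreducible and
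$$\dim I-\dim P_d=rn-(r-1)m-\codim W=m-\kappa(W).$$
This gives (1). For (2) it is enough to show that $I\to P_d$ is dominant.

Fix $(F^0,x^0)\in I$, and let $P'\subset P_d$ be the affine space of all $F$ with the same $l$-jets as $F^0$ at the points $x^0_\nu$. Take a general $F\in P'$ and consider the points $x\neq x^0$ of its fibre in $I$ with $x_\nu\neq x^0_{\nu'}$ for $\nu\neq\nu'$. Those with $x_\nu\neq x^0_\nu$ for all $\nu$ form a set of dimension $\leq m-\kappa(W)$, by the same count over $P'$. Any other such $x$ contains a new critical point over $F^0(x^0_1)$. At a given point of $X$ this imposes $m+\max(0,1-c)>n$ conditions on $F$, so it does not happen. Thus the fibre has dimension $\leq\dim I-\dim P_d$ at $x^0$, which proves dominance.
\end{proof}

In characteristic $p$ the space $TGf$, for $G=\mA$ or $\mK$, can be smaller than the tangent space of the orbit. One implication of the determinacy theorem survives (compare \cite{K1}). We include a proof which covers multigerms.

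\begin{prop}\label{prop.det}
Let $G=\mA$ or $\mK$. If $\dim\fm\Theta/TGf$ is finite, then the orbit $Gf$ is constructible and $\codim Gf\leq\dim\fm\Theta/TGf$.
\end{prop}

\begin{proof}
The dimension of an orbit in $J^l$ is at least the rank of the differential of the orbit map. This gives the inequality, once we know that $Gf$ contains all $r$-germs with the same $l_0$-jet as $f$, for some $l_0$.

Let $G_1\subset G$ be the subgroup where all coordinate changes are tangent to the identity and all matrices equal $1$ at the origin. Its tangent image has finite codimension in $TGf$. So the codimension of the orbit $O_l=G_1\cdot j^lf$ is bounded. It is non-decreasing in $l$, hence constant for $l\geq l_0$. The group $G_1$ acts on jets through a connected unipotent group, so $O_l$ is closed and irreducible \cite{Ros}. It follows that $O_l$ is the whole preimage of $O_{l_0}$.

Now let $j^{l_0}g=j^{l_0}f$. The jets of elements of $G_1$ which send $j^lf$ to $j^lg$ form a non-empty coset $T_l$ of an algebraic group. For fixed $l$, the images of the $T_{l'}$ in $T_l$ are a decreasing sequence of closed cosets, which becomes stationary. So $\varprojlim T_l\neq\emptyset$ and $g\in G_1f$.
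\end{proof}

For a germ with $\tau(f)<\infty$ we have $\dim\fm\Theta/T\mK f\leq\tau(f)+n-m$. So its contact class $C$ is constructible and
\begin{equation}\label{eq.kt}
\kappa(C)\leq\tau(C).
\end{equation}
We call $C$ \emph{ordinary} if equality holds. The set of germs with $\tau\geq j$ is closed in $J^j$, since it is given by $\dim T^1/\fm^jT^1\geq j$.

\begin{prop}\label{prop.Cj}
Let $C$ be the contact class of an $r$-germ $f_0$ with $\tau=\tau(f_0)<\infty$, and put
$$C^j=\{f\in C\mid\dim\coker\rho_f=j\}.$$
\begin{enumerate}
\item If $C^j$ is not empty, it is irreducible and $\kappa(C^j)=\kappa(C)+j(m-\tau+j)$. It is not empty if $\max(0,\tau-m)\leq j\leq\tau-\kappa(C)$.
\item Let $l$ be large and let $S\subset\mK$ be the stabilizer of $j^lf_0$, which acts on $T=T^1(f_0)$. If $C^j$ has a dense $\mA$-orbit in $J^l$, then $S$ has a dense orbit in the Grassmannian $\Gr(j,T^*)$.
\item If $\dim\fm\Theta/T\mK f_0\leq\codim C$, then $C^0$ is empty or a single $\mA$-orbit.
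\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $f\in C$ as $f^\nu=(U_\nu^{-1}f_0^\nu)\circ\varphi_\nu$. This identifies $T^1(f)$ with $T$, and then $\rho_f(v)$ is the class of $(U_\nu v)_\nu$. The group of $l$-jets of the $(U_\nu,\varphi_\nu)$ is open in a vector space, and its map to $\Hom(K^m,T)$ is the restriction of a linear surjection. The linear maps of corank $j$ form an irreducible set of codimension $j(m-\tau+j)$. The fibres of the orbit map all have the same dimension, so the first assertion follows.

Two surjections from $\mO_n^m$ onto a module differ by an automorphism. Hence a linear map $K^m\to T$ occurs as soon as it is onto each $T^1(f_0^\nu)/\fm T^1(f_0^\nu)$. This space has dimension $e+c$, where $e=\dim\ker df_0^\nu(0)$, and $e+c\leq c+e(e+c)\leq\kappa(C)$. So a general map of rank $\tau-j\geq\kappa(C)$ occurs.

(2) Attach to $(U_\nu,\varphi_\nu)$ the annihilator of the image of $\rho_f$ in $T^*$. By the proof of (1), this is a dominant map from the irreducible preimage of $C^j$ to $\Gr(j,T^*)$. A coordinate change in the target acts on $f$ by a matrix which is constant modulo $(f)$, with the same constant for all branches. So it preserves the image of $\rho$, and $\mA$-equivalent jets give subspaces in the same $S$-orbit.

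(3) For $f\in C^0$ we have $(f)\Theta=(f)\,T\mA_ef\subset T\mA f$, so $T\mA f=T\mK f$. By Proposition \ref{prop.det}, every $\mA$-orbit in $C^0$ is constructible and dense in $C$. Any two of them meet.
\end{proof}

\section{Method of proof and statement of the results}

We first recall how $\kappa$ is computed. Let $f$ be a germ and $e=\dim\ker df(0)$. After a linear change in the target, $n-e$ components of $f$ are part of a coordinate system and the others lie in $\fm^2$. Restricting the others to the zero set of the first ones gives the \emph{reduced germ}
$$g\in\fm^2\mO_e^{\,e+c}.$$
It has the same algebra and the same $T^1$ as $f$. When the first components are fixed, $g$ depends linearly and surjectively on the others. So a contact invariant condition of codimension $h$ on $g$ defines a set of germs with
\begin{equation}\label{eq.red}
\kappa=c+e(e+c)+h.
\end{equation}

The class $A_k$ is represented by
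$$(y^{k+1},u_1,\dots,u_{n-1},0,\dots,0)\ \text{ if }c\geq0,\qquad(y^{k+1}+Q(z),u_1,\dots,u_{m-1})\ \text{ if }c<0.$$
Here $k\geq1$ if $c\leq0$, and $Q$ is a quadratic form in $-c$ variables with non-degenerate polar form. If $p=2$ and $c<0$ is odd, there is no such $Q$ and we regard $A_k$ as empty. Counting coefficients, for $c<0$ with the splitting lemma \cite{GK}, gives
\begin{equation}\label{eq.Ak}
\kappa(A_k)=k+(k+1)c^+,\qquad
\tau(A_k)=\begin{cases}\kappa(A_k)&\text{if }p\nmid k+1,\\ \kappa(A_k)+1&\text{if }p\mid k+1.\end{cases}
\end{equation}
Thus $A_{p-1}$ is not ordinary, and $\kappa(A_{p-1})=N$. It does satisfy the hypothesis of Proposition \ref{prop.Cj}(3), because $\partial_y$ kills the normal form and hence $\dim\fm\Theta/T\mK f\leq\tau+(n-1)-m$.

The central step is the description of the general unstable multigerm with one branch of type $A_{p-1}$. Let
$$C=A_{p-1}\times A_{k_2}\times\dots\times A_{k_r}\neq\emptyset,\qquad k_2,\dots,k_r<p-1,\qquad s=m-\kappa(C)\geq0.$$
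For each factor $A_k$ take polynomials with independent coefficients
$$P_0=y^{k+1}+\sum_{j=0}^kw_{0j}y^j,\qquad P_i=\sum_{j=0}^kw_{ij}y^j\quad(1\leq i\leq c),$$
where $w_{0k}$ is omitted if $k<p-1$. Let $w$ be the collection of these coefficients for all $r$ factors. There are $\kappa(C)+1$ of them. For each factor, the equations $P_0=\dots=P_c=0$, or $P_0+Q(z)=0$ if $c<0$, define a smooth germ with a projection to the $w$-space. These projections form an $r$-germ $F_0$. The monomials multiplying the $w_{ij}$ are a basis of $T^1(F_0)$, so $\rho_{F_0}$ is bijective.

Let $\lambda(w)$ be the sum of the linear forms
$$w_{00}+w_{0,p-1}+w_{1,p-1}\ \text{ for the first factor},\qquad w_{0,k-1}+w_{1k}\ \text{ for each other factor},$$
where coefficients that do not exist are left out. Let $t=(t_1,\dots,t_s)$ be new variables and
$$q(t)=\begin{cases}
t_1^2+\dots+t_s^2&\text{if }p\neq2,\\
t_1t_2+\dots+t_{s-1}t_s&\text{if $p=2$ and $s$ is even},\\
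t_1t_2+\dots+t_{s-2}t_{s-1}+t_s^3&\text{if $p=2$ and $s$ is odd}.
\end{cases}$$
The coefficient $w_{0,p-1}$ of the first factor is a coordinate on the source of every branch. So we can write $F_0(x,u)=(g_u(x),u)$ with $u=\lambda$, and we define
$$f_C(x,t)=\big(g_{-q(t)}(x),\,t\big).$$
This is the restriction of $F=F_0\times\mathrm{id}_{K^s}$ over the smooth hypersurface $\phi=0$, where $\phi=\lambda+q$. In characteristic $0$, sections of stable germs and augmentations of this kind describe the codimension one singularities, which appear only in families of maps \cite{Da,CMW,ORW}. The point of the next theorem is that the orbit of $f_C$ is larger than in that situation.

\begin{thm}[Unavoidable unstable germs]\label{thm.exc}
The $r$-germ $f_C$ lies in $C^1$. Its $\mA$-orbit is constructible and dense in $C^1$, and $\kappa(C^1)=m$.
\end{thm}

\begin{proof}
Put $f=f_C$. It has the same fibres over $0$ as $F$, so $f\in C$. The map $\rho_f$ is the restriction of $\rho_F$ to $\ker d\lambda$. Since $\rho_F$ is bijective on the $w$-space and zero on the $t$-space, $f\in C^1$. Proposition \ref{prop.Cj} shows that $C^1$ is irreducible with $\kappa(C^1)=m$. So we have to prove that $\mA f$ is constructible of codimension $\leq m-rc$. Put $\varepsilon=2$ if $p=2$ and $s$ is odd, and $\varepsilon=1$ otherwise.
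\smallskip

\textbf{Step 1:} \emph{Liftable vector fields.} A vector field $\eta$ on the target of $F$ is \emph{liftable} if $\eta\circ F=dF(\xi)$ for some $\xi$. Let $\mathfrak a$ be the ideal generated by $\phi$ and by the $\eta\phi$, where $\eta$ has a lift which vanishes at the $r$ base points. We claim that $\mathfrak a$ contains all the variables $w$.

There is a linear vector field $E$ with $Eq=q$. For $p=2$ take $E=\sum_{i\text{ odd}}t_i\partial_{t_i}$. Hence $q$ and $\lambda$ lie in $\mathfrak a$. In the same way there is a linear field $E'$ with $E'Q=Q$.

Fix a factor $A_k$. A field which moves only the coefficients of this factor lifts to the other branches as it stands. If $c\geq1$, let $\eta(P_1)$ be the remainder of $y^jP_i$ modulo $P_0$, where $1\leq i\leq c$ and $0\leq j\leq k$, and let $\eta$ kill the other polynomials. This field preserves the equations of the source, and $\eta\lambda\equiv w_{i,k-j}$ modulo $(w)^2$.

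Next let $0\leq j<k$ and divide with remainder,
$$y^{j+1}\partial_yP_i=h_iP_0+R_i,\qquad\deg R_i\leq k.$$
Define $\eta$ by $\eta(P_i)=-R_i$. It lifts to $\eta+y^{j+1}\partial_y$, to which we add $h_0E'$ if $c<0$. We have
$$R_0\equiv\sum_{\sigma+j\leq k}(\sigma-k-1)\,w_{0\sigma}\,y^{\sigma+j}\mod (w)^2 .$$
If $k<p-1$, the term with $y^k$ has to be removed from $R_0$. For this we add to $y^{j+1}\partial_y$ a field $h(w)\partial_y$ with $h(0)=0$, which does not change the other coefficients modulo $(w)^2$. Modulo $(w)^2$ and the $w_{i\sigma}$ with $i\geq1$ we obtain
$$\eta\lambda\equiv(j+2)\,w_{0,k-1-j}\ \text{ if }k<p-1,\qquad\eta\lambda\equiv(j+1)\,w_{0,p-1-j}\ \text{ if }k=p-1.$$
The integer factors are prime to $p$. This produces all variables except $w_{00}$ of the first factor, and that one is supplied by $\lambda$. All these functions lie in $K[[w]]$, so Nakayama's lemma proves the claim.
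\smallskip

\textbf{Step 2:} $\dim\Theta/T\mA_ef\leq\varepsilon$. We use Damon's description of this space \cite{Da}, whose proof does not depend on the characteristic. As $F$ is infinitesimally stable, $\coker dF$ is the module of vector fields on the target modulo the liftable ones. Regard $F$ as an unfolding of $f$ with parameter $\phi$. Then $\coker df=\coker dF/\phi\coker dF$. Dividing by the fields which kill $\phi$, we get
$$\Theta/T\mA_ef\cong K[[w,t]]/(\phi,\ \eta\phi\mid\eta\text{ liftable}).$$
The ideal on the right contains $(w)$ and all $\partial q/\partial t_i$, so its colength is at most $\varepsilon$.

In particular $\mA f$ is constructible by Proposition \ref{prop.det}. Let $Z\subset\fm\Theta$ be the preimage of its tangent space at $f$ in $J^l$, for large $l$. It contains $T\mA f$. So the constant vector fields on the sources and on the target give a surjection
$$\pi:K^{rn+m}\longrightarrow(T\mA_ef+Z)/Z .$$
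If $\dim\ker\pi\geq\varepsilon$, then
$$\codim\mA f=\dim\Theta/Z-rm\leq\varepsilon+(rn+m-\varepsilon)-rm=m-rc,$$
as required.
\smallskip

\textbf{Step 3:} \emph{One element of $\ker\pi$.} For the first factor put $\eta(P_i)=-\partial_yP_i$. Since $\partial_yy^p=0$, the coefficients of $\eta$ are linear forms in $w$. The lift $\eta+\partial_y$ to the first branch does not vanish at the base point. By Step 1 we have $\eta\phi\in\mathfrak a$. So we can correct $\eta$ by a liftable field whose lift vanishes at the base points, in such a way that it becomes tangent to $\phi=0$. Restriction gives a relation $df(\xi')=\eta'\circ f$ with $\xi'(0)\neq0$ and $\eta'(0)=0$. Thus $(\xi'(0),0)\in\ker\pi$. This finishes the proof if $\varepsilon=1$.
\smallskip

\textbf{Step 4:} \emph{A second element, if $p=2$ and $s$ is odd.} Let $f_b$, for $b\in K$, be defined like $f$ with $q+bt_s^2$ in place of $q$. We claim that $f_b\in\mA f$. We may multiply the equation $\phi+bt_s^2$ by a unit, and we may apply automorphisms of the target of $F$ which lift to the source.

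Write $b=\beta^2$ and $\lambda=w_{00}+w_{01}+\lambda'$, where $w_{00},w_{01}$ belong to the first factor. The substitution $y\mapsto y+\beta t_s$ in this factor sends $w_{00}$ to $w_{00}+\beta t_sw_{01}+bt_s^2$ and fixes $w_{01}$ and $\lambda'$. It turns the equation into
$$w_{00}+aw_{01}+\lambda'+q,\qquad a=1+\beta t_s.$$
Next substitute $y\mapsto y/a$, $z\mapsto z/a$ and multiply the equation containing $P_0$ by $a^2$. This sends $(w_{00},w_{01})$ to $(a^2w_{00},aw_{01})$. Multiplying the polynomials $P_1$ by suitable powers of $a$, we also arrange $\lambda'\mapsto a^2\lambda'$. The equation is now $a^2(\lambda+a^{-2}q)$. As $a$ has a cube root, $a^{-2}q$ becomes $q$ after a change of the coordinates $t$. This proves the claim.

So the velocity of the curve $b\mapsto f_b$ lies in $Z$. Because $\partial q/\partial t_s=t_s^2$, this velocity is $df(\partial_{t_s})-\partial_{t_s}$. We obtain an element of $\ker\pi$ with non-zero target component. It is independent of the first one.
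\end{proof}

The other two ingredients are the following propositions. The first is proved in Sections \ref{sec.5} and \ref{sec.23}, and the second in Section \ref{sec.non}.

\begin{prop}\label{prop.class}
Let $m<\min(M(c),2N)$. Outside a constructible contact invariant set with $\kappa>m$, the germs fall into finitely many contact classes. Each of them is ordinary or equal to $A_{p-1}$.
\end{prop}

\begin{prop}\label{prop.non}
If $m\geq\min(M(c),2N)$, then $(n,m)$ is neither nice nor infinitesimally nice. If $m\geq N$ and $A_{p-1}\neq\emptyset$, then $(n,m)$ is not infinitesimally nice.
\end{prop}

\begin{thm}\label{thm.main}
Let $K$ be algebraically closed of characteristic $p>0$, let $c=m-n$, and let $M(c)$ and $N$ be given by \eqref{eq.M} and \eqref{eq.N}.
\begin{enumerate}
\item The pair $(n,m)$ is nice if and only if $m<\min(M(c),2N)$.
\item The pair $(n,m)$ is infinitesimally nice if and only if either $m<\min(M(c),N)$, or $p=2$, $m=1$ and $n$ is even.
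\item In the nice dimensions, every multigerm of a general map is either infinitesimally stable, and then determined by its contact class, or $\mA$-equivalent to one of the germs $f_C$.
\end{enumerate}
\end{thm}

The bounds are written out in Tables \ref{tab.1} and \ref{tab.2}.

\begin{table}[ht]
\caption{The pair $(n,m)$ is nice if and only if $m$ is less than the entry.}\label{tab.1}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
&$c\leq-3$&$c=-2$&$c=-1$&$c=0$&$1\leq c\leq3$&$c\geq4$\\ \hline
$p\geq7$&7&6&8&9&$7c+9$&$7c+8$\\
$p=5$&7&6&8&8&$7c+9$&$7c+8$\\
$p=3$&4&4&4&4&$6c+4$&$6c+4$\\
$p=2$&2&2&2&2&$4c+2$&$4c+2$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The pair $(n,m)$ is infinitesimally nice if and only if $m$ is less than the entry.}\label{tab.2}
\begin{tabular}{|l|c|c|c|c|c|}\hline
&$p\geq11$&$p=7$&$p=5$&$p=3$&$p=2$\\ \hline
$c\geq0$&$M(c)$&$7c+6$&$5c+4$&$3c+2$&$2c+1$\\
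$c<0$ even&$M(c)$&6&4&2&1\\
$c<0$ odd&$M(c)$&6&4&2&2\\ \hline
\end{tabular}
\end{table}

\begin{proof}
The conditions are necessary by Proposition \ref{prop.non}. Let $m<\min(M(c),2N)$. By Propositions \ref{prop.general}(1) and \ref{prop.class}, a general map has at most $m$ critical points in each fibre. Its multigerms lie in finitely many contact classes $C$, with $\kappa(C)\leq m$ and with factors as in Proposition \ref{prop.class}. Each non-empty $C^0$ is one $\mA$-orbit by Proposition \ref{prop.Cj}(3).

If all factors of $C$ are ordinary, then $\tau(C)=\kappa(C)$ and $\kappa(C^j)>m$ for $j\geq1$. So only $C^0$ occurs. This proves (2), since under its conditions $A_{p-1}$ does not occur.

Let one factor be $A_{p-1}$. Each other factor has $\kappa\leq m-N<N$. For $p=2$ and $c<0$ there is no other factor. In the remaining cases, Table \ref{tab.1} gives $m-N\leq3c^++3$, while a class which is not of type $A_k$ has $\kappa\geq3c^++4$. Indeed, for $c\geq0$ it has $e\geq2$, and for $c<0$ it has either $e+c\geq2$ or a Hessian of corank $\geq2$. So the other factors are $A_k$ with $k<p-1$. Now $\tau(C)=\kappa(C)+1$, and $\kappa(C^j)>m$ for $j\geq2$. By Theorem \ref{thm.exc}, also $\kappa(C^1\setminus\mA f_C)>m$. So only $C^0$ and $\mA f_C$ occur, which proves (1) and (3).
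\end{proof}

\section{Classification in characteristic $\geq5$}\label{sec.5}

In this section and the next we assume $m<\min(M(c),2N)$. Call a constructible set $W$ of germs \emph{admissible} if
$$\kappa\big(\{f\in W\setminus A_{p-1}\mid\tau(f)\geq j\}\big)\geq j\qquad\text{for all }j\leq m+1 .$$
Proposition \ref{prop.class} follows once the set of all germs is admissible. Indeed, the germs outside $A_{p-1}$ with $\tau>m$ then have $\kappa>m$. Among those with $\tau=j\leq m$, every contact class is ordinary and dense in an irreducible component, by \eqref{eq.kt}.

Finite unions of admissible sets are admissible. Each of the following conditions implies that $W$ is admissible, the last one by the semicontinuity of $\tau$.
\begin{itemize}
\item[(a)] $\kappa(W)>m$.
\item[(b)] $\tau(f)\leq\kappa(W)$ for all $f\in W$.
\item[(c)] $W$ is irreducible, $\kappa(W)\geq m$, and $\tau(f)\leq\kappa(W)$ for one $f\in W$.
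\end{itemize}
So we only need lower bounds for $\kappa$ and upper bounds for $\tau$. The cases are arranged as in characteristic $0$ \cite{M6,Gi}.

By \eqref{eq.Ak}, the classes $A_k$ with $\kappa<2N$ are ordinary except for $A_{p-1}$. So the germs of type $A_k$, $k\leq\infty$, form an admissible set, in every characteristic. For the rest of this section let $p\geq5$.

\subsection{The case $c\geq0$}
Here $m\leq7c+8$. Let $g\in\fm^2\mO_e^{\,e+c}$ be the reduced germ, with $e\geq2$, and let $A=\mO_e/(g)$. If $A$ has finite length $\ell$, the exact sequence $0\to\Der A\to A^e\to A^{e+c}\to T^1\to0$ gives
\begin{equation}\label{eq.tau}
\tau=c\ell+\dim\Der A .
\end{equation}
Consider an $h$-dimensional family of ideals $I\subset\fm^2$ of colength $\ell$ in $\mO_e$, stable under coordinate changes. By \eqref{eq.red}, the germs for which $(g)$ is contained in some $I$ have
\begin{equation}\label{eq.fam}
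\kappa\geq c\ell+e(\ell-1)-h .
\end{equation}

Let $H$ be the span of the quadratic parts of $g$, and let $b$ be its codimension in the space of quadratic forms. The set $\Sigma^e_b$ of germs with given $e$ and $b$ is empty or irreducible, with $\kappa=c+e(e+c)+b\big(e+c-\binom{e+1}2+b\big)$. We need these values:
$$\begin{array}{c|cccc}
&b=0&b=1&b=2&b=3\\ \hline
e=2&3c+4&4c+4&5c+6&6c+10\\
e=3&4c+9&5c+7&6c+7&7c+9\\
e=4&5c+16&6c+11&7c+8&\\
e=5&6c+25&7c+16&&
\end{array}$$
Each entry is a lower bound for $\kappa$ on all strata with the same $e$ and with the same or a larger $b$. For $e\geq6$ we have $\kappa\geq7c+36$. For $e=4$ and $b\geq2$ we have $\kappa\geq7c+8>m$ if $c\geq4$, and $\kappa\geq5c+16>m$ if $c\leq3$. So by (a) we are left with
\begin{equation}\label{eq.cases}
b=0,\qquad e=2,\qquad(e,b)=(3,1),\ (4,1),\ (3,2).
\end{equation}

\begin{lem}\label{lem.cube}
The germs with $\fm^3A=0$ and with $b\leq1$ or $(e,b)=(3,2)$ form an admissible set.
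\end{lem}

\begin{proof}
No non-zero constant vector field kills $H$, so the derivations of $A$ preserve $\fm$. Hence $\dim\Der A=eb+\dim\mathfrak s$, where $\mathfrak s\subset\mathfrak{gl}_e$ is the stabilizer of $H$. Suppose that the $GL_e$-orbit of $H$ has dimension $e^2-\dim\mathfrak s$. Then \eqref{eq.tau} and \eqref{eq.fam} give (b) for the corresponding germs. So we have to check this equality, and that there are only finitely many orbits.

For $b=0$ there is nothing to prove. For $b=1$, the space $H$ is dual to a symmetric matrix up to a scalar. The orbits are given by the rank, and the orbit maps are submersive because $p\neq2$.

For $(e,b)=(3,2)$ it is dual to a pencil of conics. There are finitely many orbits, by the classification of pairs of quadratic forms in characteristic $\neq2$ \cite{Wa}. We show that every $D\in\mathfrak s$ is tangent to the reduced stabilizer of $H$ in $GL_3$. By the Jordan decomposition we may assume that $D$ is nilpotent or diagonal. A nilpotent $D$ satisfies $D^3=0$. Since $p>4$, the matrix $1+tD+t^2D^2/2$ acts on quadratic forms by $\sum_{i\leq4}t^iD^i/i!$, and so it preserves $H$.

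Let $D=\mathrm{diag}(d_1,d_2,d_3)$ be non-scalar. A coincidence among its eigenvalues on quadratic monomials means $d_i=d_j$ or $2d_i=d_j+d_k$. For $p\geq5$, two different relations of this kind force $D$ to be scalar. So there is at most one. Then $D$ is tangent to the torus $t_i=t_j$, or $t_i^2=t_jt_k$, or to the whole diagonal torus. This torus acts by scalars on the eigenspaces of $D$, so it preserves $H$.
\end{proof}

\begin{lem}\label{lem.e2}
The germs with $e=2$ form an admissible set.
\end{lem}

\begin{proof}
Write $g=(g_0,\dots,g_{c+1})$, in the variables $x,y$. For $h\in(g)$, the derivations of $A$ lie in the space
$$V_h=\{u\partial_x+v\partial_y\mid u,v\in A,\ uh_x+vh_y=0\},\qquad\dim V_h=\ell+\dim A/(h_x,h_y).$$

\textbf{Case 1:} $H$ contains a non-degenerate form. This includes $b\leq1$. We may assume $g_0=xy$. Let $i,j\geq2$ be the orders of $(g_1,\dots,g_{c+1})$ on the two axes. Prescribing them gives $\kappa\geq3c+4+(c+1)(i+j-4)=c(i+j-1)+i+j$. By (a), only finitely many $i,j$ matter.

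If the two vectors of leading coefficients are independent, then $(g)=(xy,x^i,y^j)$. Here $\ell=i+j-1$ and $\dim V_{xy}=i+j$, so (b) holds. Dependence imposes $c$ more conditions, and then $(g)=(xy,x^i+y^j)$ after scaling, with $\ell=i+j$. If $p$ divides $i$ and $j$, then $\kappa\geq2p(c+1)>m$. Otherwise one of $x\partial_x,y\partial_y\in V_{xy}$ is not a derivation of $A$. So $\dim\Der A\leq i+j$ and (b) holds.
\smallskip

\textbf{Case 2:} $H=Kx^2$. This set has $\kappa=5c+7$. We may assume that $g_0=x^2+\epsilon y^3+(\text{higher powers of }y)$ and that the other $g_i$ lie in $\fm^3$. Write
$$(g_1,\dots,g_{c+1})\equiv\alpha y^3+\beta xy^2+\gamma y^4\mod(g_0,xy^3,y^5),\qquad\alpha,\beta,\gamma\in K^{c+1}.$$
Up to a change of coordinates we find the following ideals.
$$\begin{array}{l|l|c|c|c}
\text{conditions}&(g)&\ell&\kappa\geq&\dim\Der A\leq\\ \hline
\alpha\wedge\beta\neq0&(x^2,xy^2,y^3)&5&5c+7&7\\
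\alpha\wedge\beta=0,\ \alpha\neq0&(x^2,y^3)&6&6c+7&7\\
\alpha=0,\ \beta\wedge\gamma\neq0,\ \epsilon\neq0&(x^2+y^3,xy^2,y^4)&6&6c+8&8\\
\alpha=0,\ \beta\wedge\gamma\neq0,\ \epsilon=0&(x^2,xy^2,y^4)&6&6c+9&9
\end{array}$$
In the third row the last entry is $\dim V_{x^2+y^3}$. In the other rows $V_{x^2}$ has dimension $8$, $9$, $10$. It contains $\partial_y$, which is not a derivation of $A$, and in the second row no non-zero combination of $\partial_y$ and $x\partial_y$ is one. So (b) holds in all four rows.

The remaining germs have $\alpha=0$ and $\beta\wedge\gamma=0$. They form an irreducible set with $\kappa\geq7c+8$. It contains a germ with
$$(g)=(x^2+y^3,\ xy^2+y^4),\qquad\ell=7 .$$
Here $\dim V_{x^2+y^3}=9$. The field $3x\partial_x+2y\partial_y$ lies in this space, and it sends the second generator to $y^4\neq0$ in $A$. So $\tau\leq7c+8$ and (c) holds. (The term $y^4$ is needed for $p=7$.)
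\smallskip

\textbf{Case 3:} $H=0$. If $(g)=\fm^3$, the derivations preserve $\fm$ and $\tau=6c+10$, which is (b). Otherwise the cubic parts of $g$ do not span all cubic forms. This imposes at least $c-1$ conditions, so $\kappa\geq7c+9$.
\end{proof}

\begin{lem}\label{lem.e3}
The germs with $\fm^3A\neq0$ and $(e,b)=(3,1)$, $(4,1)$ or $(3,2)$ form an admissible set.
\end{lem}

\begin{proof}
The ideal $(g)$ is contained in an ideal $I$ with Hilbert function $(1,e,b,1)$. We count these ideals by their inverse systems in the divided power algebra. Such a system is spanned by the polynomials of degree $\leq1$, the $b$-dimensional space $H^\perp$, and a polynomial $G_3+G_2$. The cubic form $G_3$ has its derivatives in $H^\perp$, and the quadratic form $G_2$ is taken modulo $H^\perp$.
\smallskip

\textbf{Case 1:} $b=1$. Then $G_3$ is a cube, which determines $H$. So the ideals depend on $(e-1)+\binom{e+1}2-1$ parameters. For $e=4$, \eqref{eq.fam} gives $\kappa\geq7c+12$. For $e=3$ we have, in suitable coordinates,
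$$I=(zx_1,\ zx_2,\ x_ix_j-B_{ij}z^3,\ z^4),$$
where the symmetric $2\times2$ matrix $B$ is a block of $G_2$. For $B$ of rank $2,1,0$ we get $\kappa\geq6c+8$, $6c+9$, $6c+11$.

A derivation $D$ of $\mO_3/I$ preserves $\fm$, so it has $15$ coefficients. The equations $D(zx_i)=0$ determine the coefficients of $z$ and $z^2$ in $Dx_i$. The next three equations read $\Lambda B+B\Lambda^{t}=3\alpha B$, where $\Lambda_{ij}$ is the coefficient of $x_j$ in $Dx_i$ and $\alpha$ that of $z$ in $Dz$. They impose $3,2,0$ conditions. So $\dim\Der(\mO_3/I)\leq8,9,11$, and (b) holds for the germs with $(g)=I$.

If $B\neq0$, then $I$ is generated by five elements with independent quadratic parts, and so $(g)=I$. If $B=0$, then $I$ has six minimal generators. In this case $(g)\neq I$ imposes $c-2$ more conditions, which gives $\kappa\geq7c+9$.
\smallskip

\textbf{Case 2:} $(e,b)=(3,2)$. Here $c\geq1$, and $G_3$ involves at most two variables. If it involves two, it determines $H$, and the ideals depend on $5+4$ parameters. Then $\kappa\geq7c+9$. If $G_3$ is a cube, the choices of $G_3$, $H$ and $G_2$ give an irreducible family of dimension $2+4+4$. The germs with $(g)$ contained in one of these ideals form an irreducible set with $\kappa\geq7c+8$. It contains a germ with
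$$(g)=(xz,\ yz,\ x^2-z^3,\ y^2-z^3),$$
whose algebra has the basis $1,x,y,z,xy,z^2,z^3$. A derivation $D$ preserves $\fm$ and has $18$ coefficients. The first two relations show that $z$ and $z^2$ do not occur in $Dx,Dy$, and that $x,y$ do not occur in $Dz$. The last two then show that the linear part of $D$ is a multiple of $\mathrm{diag}(3,3,2)$. These are $6+4$ conditions. So $\tau\leq7c+8$ and (c) holds.
\end{proof}

The three lemmas cover all the cases \eqref{eq.cases}.

\subsection{The case $c<0$}
Here $m\leq7$.

\begin{lem}
The germs with $e+c=1$ form an admissible set.
\end{lem}

\begin{proof}
The reduced germ is one function of $1-c$ variables. If its Hessian has corank $\leq1$, it is of type $A_k$. Corank $\geq3$ gives $\kappa\geq7$ and requires $c\leq-2$, where $m\leq6$. For corank $2$ we have $\kappa\geq4$, and the splitting lemma leaves a function of two variables of order $\geq3$. For $p\geq5$ the usual determination of its type applies \cite{GK}. Outside a set with $\kappa\geq8$ it is equivalent to
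$$x^2y+y^{k-1}\quad(4\leq k\leq7),\qquad x^3+y^4\qquad\text{or}\qquad x^3+xy^3,$$
with $\kappa=k$, $6$, $7$. These are also the Tjurina numbers for $p\geq5$.
\end{proof}

\begin{lem}
The germs with $e+c\geq2$ form an admissible set.
\end{lem}

\begin{proof}
By \eqref{eq.red} we have $\kappa>m$ unless $c=-1$ and $e=3$. Then $g$ consists of two functions of $x,y,z$, and $\kappa\geq5$. Outside a set of codimension $3$, their quadratic parts span a pencil of conics whose base points have multiplicities $(1,1,1,1)$, $(2,1,1)$, $(2,2)$ or $(3,1)$. These are the four orbits of
$$(x^2+y^2+z^2,yz),\qquad(x^2+y^2,yz),\qquad(x^2,yz),\qquad(x^2+yz,xy),$$
and they give irreducible sets with $\kappa=5,6,7,7$.

Over a one-dimensional Cohen--Macaulay local ring, a $2\times3$ matrix whose ideal of maximal minors has finite colength has a cokernel of that same length \cite{BR}. So $\tau$ is the colength of the ideal generated by $g$ and the minors of $dg$. For $g=(x^2+y^i+z^j,yz)$ with $2\leq i,j\leq4$, this ideal is
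$$(xy,\ xz,\ yz,\ x^2+y^i+z^j,\ iy^i-jz^j),$$
so $\tau\leq i+j+1$. For $g=(x^2+yz,xy+z^3)$ it is $(x^2,yz,xy,z^3,y^2-6xz^2)$, so $\tau\leq7$.

A germ of the first set degenerates to its quadratic part by scaling. So $\tau\leq5$ by semicontinuity. In the second set, consider the coefficient of $z^3$ in the function with quadratic part $x^2+y^2$. Its vanishing is a contact invariant condition. If it is not zero, the weights $(3,3,2)$ degenerate $g$ to $(x^2+y^2+z^3,yz)$, and $\tau\leq6$. In both cases (b) holds.

Three irreducible sets with $\kappa=7$ remain. They contain $(x^2+y^2+z^4,yz)$, $(x^2+y^3+z^3,yz)$ and $(x^2+yz,xy+z^3)$ respectively, so (c) holds.
\end{proof}

This proves Proposition \ref{prop.class} for $p\geq5$.

\section{Classification in characteristic $2$ and $3$}\label{sec.23}

Now the bound $m<2N$ is the stronger one, and few cases remain. The values of $\kappa(\Sigma^e_b)$ do not depend on $p$.

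\subsection{Characteristic $2$}
Let $c\geq0$, so $m\leq4c+1$. The only stratum with $e\geq2$ which is not excluded by (a) is $\Sigma^2_0$, where $A=\mO_2/\fm^2$. The relation $xy=0$ forces derivations to preserve $\fm$. So $\tau=3c+4=\kappa$.

Let $c<0$, so $m=1$. The set of all germs is irreducible with $\kappa=1$. If $n$ is even, it contains a quadratic form with $\tau=1$, and (c) holds. If $n$ is odd, $A_1=A_{p-1}$ is dense in it, and (a) holds for the complement.

\subsection{Characteristic $3$}
If $c\leq0$, then $m\leq3$, and the germs which are not of type $A_k$ have $\kappa\geq4$.

Let $c\geq1$, so $m\leq6c+3$. The counts of conditions in Lemmas \ref{lem.e2} and \ref{lem.e3} remain valid. By (a) they leave only the germs with $b\leq1$ and $\fm^3A=0$, those of Case 1 of Lemma \ref{lem.e2}, and those with $(g)=(x^2,xy^2,y^3)$. The arguments given for these three kinds of germs use only $p\neq2$.
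\smallskip

The proof of Proposition \ref{prop.class} is complete.

\section{Non-nice dimensions}\label{sec.non}

We now exhibit the singularities which bound the nice range. The following lemma says what has to be checked.

\begin{lem}\label{lem.crit}
Let $W$ be an irreducible constructible $\mA$-invariant set of $r$-germs with $\kappa(W)\leq m$.
\begin{enumerate}
\item If $W$ has no dense $\mA$-orbit in $J^l$ for large $l$, then $(n,m)$ is not nice.
\item If $r=1$, $W$ is contact invariant and $\tau>\kappa(W)$ on $W$, then $(n,m)$ is not infinitesimally nice.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A finite list as in Definition \ref{def.nice} gives only finitely many $r$-germs by selecting and ordering branches. By Proposition \ref{prop.general}(2), one of their orbits would be dense in $W$.

(2) After shrinking $W$, either $\tau>m$ on $W$ or $\tau\leq m$ is constant on $W$. In the first case all germs of $W$ are unstable. In the second case $\rho$ is a map of vector bundles of ranks $m$ and $\tau$ over $W$. The set where it is not surjective is non-empty by Proposition \ref{prop.Cj}(1), so it has codimension $\leq m-\tau+1$ in $W$. In both cases we obtain an irreducible invariant set of unstable germs with $\kappa\leq m$, and Proposition \ref{prop.general}(2) applies.
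\end{proof}

The first source of moduli is the classical one \cite{M6}.

\begin{lem}\label{lem.mather}
Let $p\geq5$ and $m\geq M(c)$. Then $(n,m)$ is neither nice nor infinitesimally nice.
\end{lem}

\begin{proof}
Consider the following irreducible sets $W$. By \eqref{eq.red} they have $\kappa(W)=M(c)$.
\begin{center}
\begin{tabular}{l|l|l|c|c}
$c$&$W$&invariant&parameters&group\\ \hline
$\geq4$&$\Sigma^4_2$&pencil of quadrics $H^\perp$&16&$PGL_4$\\
$0,\dots,3$&$\Sigma^3_3$&net of conics $H$&9&$PGL_3$\\
$-1$&$e=2$, $g$ of order $4$&binary quartic&4&$PGL_2$\\
$-2$&$e=4$, $\dim H=2$&pencil of quadrics $H$&16&$PGL_4$\\
$\leq-3$&$e+c=1$, Hessian of corank $3$&cubic on the kernel&9&$PGL_3$
\end{tabular}
\end{center}
In each row the contact class determines the invariant up to the action of the group. The number of parameters exceeds the dimension of the group. So no contact class is dense in $W$, and $\tau>\kappa(W)$ on $W$ by \eqref{eq.kt}. Both parts of Lemma \ref{lem.crit} apply.
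\end{proof}

The second source lies inside a single contact class, and has no counterpart in characteristic $0$.

\begin{lem}\label{lem.wild}
Let $m\geq2N$. Then $(n,m)$ is not nice.
\end{lem}

\begin{proof}
We shall use a class $C$ with $\kappa(C)=2N$ and $\tau(C)=2N+2$. Put $j=2$ if $m=2N$, and $j=1$ if $m>2N$. By Proposition \ref{prop.Cj}(1), the set $C^j$ is non-empty and irreducible with $\kappa(C^j)\leq m$. By Proposition \ref{prop.Cj}(2) and Lemma \ref{lem.crit}(1), it is enough to show that $S$ has no dense orbit in $\Gr(j,T^*)$. For this it suffices to find an $S$-stable subspace $T'\subset T$ such that $S$ has no dense orbit in $\Gr(j,T'^*)$, since restriction to $T'$ is a dominant equivariant rational map.

On each branch, an element of $S$ is a pair $(U,\varphi)$ with $f_0\circ\varphi\equiv Uf_0$ modulo a high power of $\fm$. It acts on $T^1$ by $v\mapsto U^{-1}(v\circ\varphi)$, and $\varphi$ preserves the annihilator $\mathfrak j$ of $T^1$. Let $v_1$ be the first basis vector of $\mO_n^m$.
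\smallskip

\textbf{Case 1:} $A_{p-1}\neq\emptyset$. Take $C=A_{p-1}\times A_{p-1}$, with both branches in normal form. On a branch we have $\mathfrak j=(y^p,z,u)$. Put $z=u=0$ in the relation $f_0\circ\varphi\equiv Uf_0$. The right side becomes $y^pUv_1$. Write $\varphi_y=\alpha y+\cdots$. Since $\varphi_z\in(y^p)$, the first component of the left side is $\alpha^py^p$ modulo $y^{2p}$. The zero components of $f_0$ stay zero, and the components belonging to $u$ vanish in $T^1$. Hence $Uv_1=\alpha^pv_1$ in $T^1$.

So $v_1$ and $y^{p-1}v_1$ are eigenvectors, with eigenvalues $\alpha^{-p}$ and $\alpha^{-1}$. These vectors for the two branches span a space $T'$ of dimension $4$, on which $S$ acts through a torus of dimension $2$. But $\dim\Gr(j,T'^*)\geq3$.
\smallskip

\textbf{Case 2:} $p=2$ and $c<0$ is odd, so $N=1$. Let $C$ be the class of the germ
$$f_0=(y^2+x^3+Q(z),u_1,\dots,u_{m-1}),$$
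where $Q$ has non-degenerate polar form. The germs with $e+c=1$ whose quadratic part has a degenerate polar form are defined by one Pfaffian equation, so they have $\kappa=2$. Splitting off $Q$ from a general one leaves a plane curve $y^2+x^3+\cdots=0$, whose ring is $K[[t^2,t^3]]$. Thus $\kappa(C)=2$. Moreover $T=Bv_1$ with $B=K[[x,y]]/\mathfrak b$ and $\mathfrak b=(x^2,y^2)$, so $\tau(C)=4$.

Again put $z=u=0$. Then $\varphi_z\in\mathfrak b$, and the first component of the relation gives
$$\varphi_y^2+\varphi_x^3\equiv U_{11}\,(y^2+x^3)\mod\mathfrak b^2 .$$
Write $\varphi_x=\alpha x+\beta y+\cdots$ and $\varphi_y=\gamma x+\delta y+\cdots$. The $B$-module $\mathfrak b/\mathfrak b^2$ is free on $x^2$ and $y^2$. Comparing coefficients, we get in $B$
$$\gamma^2+\alpha^2\varphi_x=U_{11}\,x,\qquad\delta^2+\beta^2\varphi_x=U_{11}.$$
The first equation gives $\gamma=0$, $\alpha\neq0$ and $\beta=0$. It follows that $U_{11}=\delta^2$, $\varphi_x=\alpha x$ and $\alpha^3=\delta^2$. So $v_1$, $xv_1$ and $xyv_1$ are eigenvectors, with eigenvalues $\delta^{-2}$, $\alpha\delta^{-2}$ and $\alpha\delta^{-1}$. They span a space $T'$ on which $S$ acts through a torus of dimension $1$. But $\dim\Gr(j,T'^*)=2$.
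\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.non}]
For $p\leq3$ we have $2N\leq M(c)$. So Lemmas \ref{lem.mather} and \ref{lem.wild} give all the assertions on nice pairs. For infinitesimally nice pairs we use Lemma \ref{lem.mather} together with Lemma \ref{lem.crit}(2). The latter applies to $W=A_{p-1}$ if this class is not empty and $m\geq N$. If it is empty and $m\geq2$, it applies to the class of Case 2 above.
\end{proof}

\section{Mather's range in large characteristic}

We end by comparing Theorem \ref{thm.main} with the classical result. With $N=\infty$ our arguments apply also in characteristic $0$, where both notions of Definition \ref{def.nice} give Mather's range. Reading off the tables, we obtain the exact primes for which this persists.

\begin{cor}
The nice dimensions in characteristic $p$ are those of Mather if and only if $p\geq7$. The infinitesimally nice dimensions are those of Mather if and only if $p\geq11$.
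\end{cor}

For $p\leq7$ there is a range in which the two notions differ. Proposition \ref{prop.general}, applied to the sets $C^1$, describes what happens there.

\begin{cor}
Let $N\leq m<\min(M(c),2N)$ and $A_{p-1}\neq\emptyset$. For large $d$, a general $F\in P_d$ is unstable over a finite, non-empty set of points. Over each of them its multigerm is $\mA$-equivalent to one of the finitely many germs $f_C$.
\end{cor}

\begin{exmp}
Let $n=m=p-1$ and $C=A_{p-1}$. Then $s=0$ and, up to a sign,
$$f_C=\Big(x_1,\dots,x_{p-2},\ \frac{y^p+x_{p-2}y^{p-2}+\dots+x_1y}{1-y^{p-1}}\Big).$$
For $p=2$ this is $y^2/(1+y)$, the simplest wild ramification point of a map of curves. For $p=3$ it takes the place of Whitney's cusp. For $p=5$ the pair $(4,4)$ is nice, with this germ in the list. The pair $(8,8)$ is lost because two branches of type $A_4$ then meet over isolated points, and the resulting $2$-germ has moduli.
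\end{exmp}

\begin{rem}
Kerner \cite{K2} calls a germ stable if all its unfoldings are trivial over their base, and proves that this is equivalent to infinitesimal stability. The germs $f_C$ are not stable in that sense. They are stable in the sense that they occur in a general map and keep their $\mA$-class when the general map varies.
\end{rem}

\end{document}
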